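\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\triv}{\mathbf 1}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\pp}{\mathfrak p}
\newcommand{\gl}{\mathfrak g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}

\title[Handlebody-knots and finite type invariants]{Handlebody-knots: their unknotting moves and finite type invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{primary 57K12, secondary 57K16, 57M15}

\begin{document}

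\begin{abstract}
We prove that the $C_k$-move unknots every genus $g$ handlebody-knot if and only if $k\leq 2g$, and that the least order of a non-constant finite type invariant in genus $g$ is exactly $2g$. In genus two, we use the hyperelliptic involution to construct a non-constant finite type invariant with integer values.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Finite type invariants organize much of classical knot theory. They contain the Jones and Alexander polynomials, and conjecturally they classify knots. For handlebody-knots of genus $g>1$, by contrast, it appears to have been unknown whether the theory contains anything but constants. We show here that it does, in every genus, and we find the exact order at which it begins.

\subsection*{Handlebody-knots}
A \emph{handlebody-knot} is a handlebody $V$ in the oriented $3$-sphere, up to ambient isotopy. It is \emph{trivial} if it has a planar spine. Most classification results concern genus two. In higher genus, Wang \cite{Wan:26} treats the simple Hopf handlebody-links, whose essential annuli single out a plane graph, and calls for a wider study. A general handlebody-knot comes with no preferred graph. An invariant defined from a spine must therefore be unchanged by the whole handlebody group, and this requirement is the main difficulty.

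\subsection*{Finite type invariants}
An invariant $v$ of genus $g$ handlebody-knots, with values in an abelian group, is of \emph{finite type} and \emph{order at most $n$} if
\[
\sum_{S\subset C}(-1)^{|S|}\,v(V_S)=0
\]
for every diagram of a spine and every set $C$ of $n+1$ crossings in it. Here $V_S$ is represented by the diagram with the crossings in $S$ changed. Ishii \cite{Ish:10} proposes these invariants as a route to quantum invariants of handlebody-knots. Ishii-Kishimoto \cite{IshKis:12} prove that, in genus two, the numerical ones of order at most $4$ are constant.

Quantum invariants at roots of unity are constructed by Mizusawa-Murakami \cite{MizMur:13} from Yokota's invariants of graphs \cite{Yok:96}. They have no variable to expand in, so the usual passage to rational finite type invariants is unavailable.

\subsection*{Unknotting moves}
The geometric counterpart of the theory is the sequence of $C_k$-moves of Goussarov \cite{Gou:01} and Habiro \cite{Hab:00}. The $C_1$-move is the crossing change, and the $C_2$-move is the delta move. Matveev \cite{Mat:87} and Murakami-Nakanishi \cite{MurNak:89} show that the $C_2$-move unknots every knot. The $C_3$-move does not, as it preserves the Casson invariant. These two facts are the genus one case of our first theorem.

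\subsection*{Main contributions}
\begin{enumerate}[label=(\roman*)]
\item The determination, in every genus, of the $C_k$-moves that are unknotting operations (Main Theorem \ref{teo:unknotting}).
\item The existence of non-constant finite type invariants in every genus, with their least order (Main Theorem \ref{teo:threshold}).
\item A binary cubic form that measures the failure of hyperelliptic symmetry in genus two. Its discriminant gives an integer-valued finite type invariant (Main Theorem \ref{teo:cubic}).
\end{enumerate}

\subsection*{Conventions}
We assume $g\geq 2$ in all proofs, the case $g=1$ being classical. The exterior of $V$ is $E(V)$, and $F_g$ is the free group of rank $g$. Diagrams are taken over $\Z$. The lower central series of a group or Lie algebra is written $\gamma_1\supset\gamma_2\supset\cdots$.

\section{Claspers}\label{sec:claspers}

\subsection{Markings and diagrams}
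Fix a model handlebody with one $0$-handle and $g$ oriented $1$-handles. A \emph{marked handlebody-knot} is an isotopy class of orientation-preserving embeddings of the model in $S^3$. Equivalently, it is a framed tangle $T$ with $g$ strands, the cores of the $1$-handles, in the ball complementary to the $0$-handle. The $2g$ endpoints are its \emph{feet}. The strands are labeled by letters $x,y,z,\dots$, called \emph{colors}, which we also use for the generators of $F_g$. The trivial tangle $\triv$ consists of zero-framed arches bounding disjoint half-disks.

Let $\HH$ be the mapping class group of the model, relative to a boundary disk in the $0$-handle. It acts by changing the marking, and we write this action on the left. Thus $T$ and $fT$ determine the same handlebody-knot. Let $\KK<\HH$ be the kernel of the action on $F_g$. It contains the twists along the cocores of the $1$-handles and the pure braids of the feet.

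A \emph{diagram} is a connected vertex-oriented uni-trivalent graph with at least one univalent vertex. Its univalent vertices, or \emph{legs}, lie at distinct points of the $g$ strands. Its \emph{degree} $m$ is half the number of vertices. If it has $k$ legs and first Betti number $\ell$, then
\begin{equation}\label{eq:count}
k+\ell=m+1.
\end{equation}
Let $P_m$ be the abelian group generated by the diagrams of degree $m$, modulo AS, IHX, and those STU relations whose terms are all connected. The STU relation says that exchanging two consecutive legs on a strand changes a diagram by $\pm$ the diagram in which the two legs are \emph{joined}: they meet at a new trivalent vertex, which carries one new leg.

The group $\Aut(F_g)$ acts on $P_m$; see Habiro-Massuyeau \cite{HabMas:21} and Katada \cite{Kat:21}. An automorphism writes each new strand as a word in the old ones. A diagram is sent to the sum over all ways of moving each leg to an occurrence of its color in these words, with a factor $-1$ for each leg placed on an inverse letter. For $f\in\HH$, we denote the resulting map by $f_*$. It is the identity when $f\in\KK$.

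\subsection{Clasper calculus}\label{subsec:calculus}
A diagram is \emph{realized} by a graph clasper of the same shape, whose leaves are small meridians of the strands at the legs. A \emph{$C_k$-move} is surgery along a clasper realizing a tree of degree $k$. We write $\sim_k$ for the equivalence relation these moves generate; $\sim_{k+1}$ implies $\sim_k$. We use the following standard facts from \cite{Hab:00} and \cite{Gou:01}. For claspers with loops, see also Conant-Teichner \cite{ConTei:04} and Meilhan-Yasuhara \cite{MeiYas:10}.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K:action} Surgery along any disjoint claspers realizing the terms of $D$ defines an action $(T,D)\mapsto T+D$ of $P_m$ on the set of $\sim_{m+1}$-classes. Its orbits are the $\sim_m$-classes.
\item\label{K:natural} (Splitting of leaves.) Each $f\in\HH$ preserves each relation $\sim_k$, and $f(T+D)\sim_{m+1}fT+f_*D$ for $D\in P_m$.
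\item\label{K:edge} Passing a strand $x$ across an edge of a clasper of degree $m$ changes the result of surgery, up to $\sim_{m+2}$, by $\pm$ the diagram of the clasper with a new leg added from that edge to $x$.
\item\label{K:braid} Surgery on a trivial string link along a tree of degree $m$, with leaves on distinct strands, gives a pure braid up to $\sim_{m+1}$. The braid is an iterated commutator of the standard generators.
\item\label{K:fti} A $C_{n+1}$-move preserves all invariants of order at most $n$.
\end{enumerate}

\subsection{The threshold}
A $C_k$-move on a handlebody-knot means a $C_k$-move on any of its spines.

\begin{mtheorem}[Unknotting]\label{teo:unknotting}
Every genus $g$ handlebody-knot can be made trivial by $C_k$-moves if and only if $k\leq 2g$.
\end{mtheorem}

\begin{mtheorem}[Least order]\label{teo:threshold}
Let $g\geq 1$.
\begin{enumerate}[label=(\roman*)]
\item\label{itm:constant} Every invariant of genus $g$ handlebody-knots of order less than $2g$, with values in any abelian group, is constant.
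\item\label{itm:exists} There is a non-constant $\Z/5$-valued invariant of order $2g$.
\end{enumerate}
\end{mtheorem}

In genus two, the invariant in \ref{itm:exists} has order $4$, so the result of \cite{IshKis:12} does not extend to torsion coefficients. Torsion can nevertheless be avoided in genus two, at a higher order.

\begin{mtheorem}[Integer values]\label{teo:cubic}
There is an unbounded $\Z$-valued invariant of genus two handlebody-knots of order at most $60$.
\end{mtheorem}

We make no claim that $60$ is optimal. We do not settle whether a non-constant $\Z$-valued finite type invariant exists when $g\geq 3$.

The unknotting half of Theorem \ref{teo:unknotting} is the subject of Section \ref{sec:unknotting}. Theorems \ref{teo:unknotting} and \ref{teo:threshold} are completed in Section \ref{sec:invariant}, and Theorem \ref{teo:cubic} is proved in Section \ref{sec:cubic}.

\section{Unknotting}\label{sec:unknotting}

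\subsection{Negligible diagrams}
The surgeries on $\triv$ that can be imitated by a change of marking in $\KK$ form the set
\[
R_m:=\{D\in P_m\mid f\triv\sim_{m+1}\triv+D\text{ for some }f\in\KK\}.
\]
Our aim is to prove $R_m=P_m$ for $m<2g$.

\begin{lemma}\label{lm:submodule}
$R_m$ is a subgroup of $P_m$ invariant under $\Aut(F_g)$.
\end{lemma}
\begin{proof}
Let $f,f'\in\KK$ correspond to $D,D'\in R_m$. By \ref{K:natural}, $ff'\triv\sim_{m+1}f\triv+D'\sim_{m+1}\triv+D+D'$. Applying $f^{-1}$ to $\triv\sim_{m+1}f\triv-D$ gives $f^{-1}\triv\sim_{m+1}\triv-D$. So $R_m$ is a subgroup.

Every automorphism of $F_g$ is induced by some $s\in\HH$ with $s\triv=\triv$. It suffices to check this on generators. Reversing an arch, permuting the arches, and sliding a foot over an adjacent arch within a plane all turn $\triv$ into a boundary-parallel tangle. A pure braid of the feet and twists along the cocores carry such a tangle back to $\triv$, and they lie in $\KK$. For such an $s$, we have $sfs^{-1}\in\KK$ and $sfs^{-1}\triv\sim_{m+1}\triv+s_*D$.
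\end{proof}

Let $P_m^k\subset P_m$ be spanned by the diagrams with at most $k$ legs. It is invariant under $\Aut(F_g)$, and $P_m^0=0$.

\begin{definition}
A diagram of degree $m$ with $k$ legs is \emph{negligible} if it lies in $R_m+P_m^{k-1}$. A color is \emph{absent} from a diagram if it has no leg, and \emph{single} if it has exactly one.
\end{definition}

By STU, negligibility does not depend on the order of the legs along the strands. If all diagrams of degree $m$ are negligible, then $R_m=P_m$, by induction on the number of legs.

Suppose $y$ is single in $\Gamma$, and its leg is adjacent to a trivalent vertex $u$. To \emph{cut $\Gamma$ at $y$} is to delete this leg and $u$, so that the other two half-edges at $u$ end in new legs. We say $y$ is \emph{separating} if the result is disconnected.

\subsection{Four rules}

\begin{lemma}[Braiding]\label{lm:braid}
Suppose $\Gamma$ has at most two legs of each color. Then $\Gamma\in R_m$ if $\Gamma$ is a tree, or if $\ell=1$ and some color is single.
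\end{lemma}
\begin{proof}
If $\Gamma$ is a tree, move its legs to distinct feet, keeping their order on each strand. It can then be realized in a collar of the boundary sphere, where $\triv$ is a trivial string link with $2g$ strands. The claim follows from \ref{K:braid}.

If $\ell=1$, then IHX expresses $\Gamma$ as a combination of diagrams with the same legs, all attached directly to the cycle. Cut such a diagram at a single color $y$, and place both new legs on $y$. By STU, the diagram is a difference of two trees of the kind just treated.
\end{proof}

\begin{lemma}[Recoloring]\label{lm:recolor}
Suppose $z$ is absent from $\Gamma$, and $\Gamma'$ is obtained by recoloring one leg with $z$. If $\Gamma'$ is negligible, then so is $\Gamma$.
\end{lemma}
\begin{proof}
Let $y$ be the original color of the leg. The automorphism $y\mapsto yz$ sends $\Gamma'$ to $\Gamma'+\Gamma$, up to the order of legs. Apply Lemma \ref{lm:submodule}.
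\end{proof}

The next rule is an instance of Katada's action of IA-automorphisms on diagrams \cite{Kat:21}.

\begin{lemma}[Joining]\label{lm:join}
Let $\Gamma'$ be a negligible diagram with one $y$-leg and $r$ legs of color $z\neq y$, where $r\in\{1,2\}$. Let $J_i$ be obtained by joining the $y$-leg to the $i$-th $z$-leg, and coloring the new leg $y$. If $r=1$, then $J_1$ is negligible. If $r=2$, then $J_1$ is negligible if and only if $J_2$ is.
\end{lemma}
\begin{proof}
Let $\Gamma'$ have $k+1$ legs, and let $\alpha$ be the map induced by $y\mapsto zyz^{-1}$. Under $\alpha$, each $z$-leg stays on $z$, or moves to the beginning of $y$, or moves to the end of $y$ with a minus sign. Terms of the last two kinds cancel up to the order of legs. Hence $(\alpha-1)P_m^k\subset P_m^{k-1}$, and Lemma \ref{lm:submodule} gives
\[
(\alpha-1)\Gamma'\in R_m+P_m^{k-1}.
\]
The two terms in which only the $i$-th $z$-leg moves add up to $\pm J_i$ by STU. The four terms in which two legs move form a double commutator on the strand $y$, so their sum lies in $P_m^{k-1}$. Therefore $\sum_i\pm J_i\in R_m+P_m^{k-1}$.
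\end{proof}

\begin{lemma}[Forking]\label{lm:fork}
Let $y$ be single in a negligible diagram $\Gamma$ of degree $m$, and let $x\neq y$. Let $\Gamma^x$ be obtained by replacing the $y$-leg with a trivalent vertex carrying one $y$-leg and one $x$-leg. Then $\Gamma^x$ is negligible.
\end{lemma}
\begin{proof}
Let $\Gamma$ have $k$ legs. Choose $D\in R_m$ equal to $\Gamma$ plus diagrams with fewer legs, and $f\in\KK$ with $f\triv\sim_{m+1}\triv+D$. Let $\Delta$ be the half-disk bounded by the arch $y$. Realize $D$ by claspers that meet $\Delta$ only in their leaves around $y$, and let $T$ be the result of surgery on $\triv$.

Let $b\in\KK$ be the pure braid in which a foot of $x$ travels once around the base of $\Delta$. In $bT$, the strand $x$ forms a loop around both feet of $y$. Lift this loop over the arch, along the boundary of a thin neighborhood of $\Delta$ containing the leaves around $y$. This turns $bT$ into $T$. On the way, $x$ crosses the edge at each of these leaves once, and crosses nothing else. By \ref{K:edge},
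\[
bT\sim_{m+2}T+D',\qquad D'\in\pm\Gamma^x+P_{m+1}^{k}.
\]
By \ref{K:action}, $f\triv\sim_{m+2}T+D''$ for some $D''\in P_{m+1}$. Then \ref{K:natural} gives $bf\triv\sim_{m+2}f\triv+D'$, and hence $f^{-1}bf\triv\sim_{m+2}\triv+D'$. Thus $D'\in R_{m+1}$.
\end{proof}

\subsection{Removing all diagrams}

\begin{theorem}\label{teo:negligible}
If $m<2g$, then $R_m=P_m$.
\end{theorem}
\begin{proof}
We prove that every diagram $\Gamma$ of degree $m$ is negligible. We use induction on $m$ and, for fixed $m$, downward induction on the number $k$ of legs, which is bounded by \eqref{eq:count}. A diagram without trivalent vertices is covered by Lemma \ref{lm:braid}, so assume $\Gamma$ has one. By Lemma \ref{lm:recolor}, we may also assume:
\begin{equation}\label{eq:spread}
\text{either no color is absent, or every color has at most one leg.}
\end{equation}

\textbf{Case 1: some single color $y$ is separating.}
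Remove the $y$-leg and smooth the vertex that carried it. This leaves a diagram $\Gamma_0$ with a separating edge $e$. Consider attaching a $y$-leg to an edge of $\Gamma_0$. By IHX, the three attachments around a trivalent vertex have signed sum zero. Add these relations over all trivalent vertices on one side of $e$. The terms from the internal edges of that side cancel by AS.

Hence $\Gamma$ is a signed sum, possibly empty, of diagrams in which the $y$-leg shares its trivalent vertex with another leg. Each is obtained by forking a diagram of degree $m-1$, and is negligible by Lemma \ref{lm:fork}.

In the remaining cases, no single color is separating.

\textbf{Case 2: $\Gamma$ is a tree.}
Every single color of a tree is separating, so there is none. By \eqref{eq:spread}, every color has at least two legs. As $k=m+1\leq 2g$, every color has exactly two, and Lemma \ref{lm:braid} applies.

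From now on $\ell\geq 1$, so $k\leq 2g-1$ by \eqref{eq:count}.

\textbf{Case 3: some color $z$ is absent.}
By \eqref{eq:spread}, some color $y$ is single. Cut at $y$, and color the new legs $y$ and $z$. The result is connected and has $k+1$ legs, so it is negligible. Joining the two new legs recovers $\pm\Gamma$, and Lemma \ref{lm:join} applies with $r=1$.

\textbf{Case 4: two colors $y,z$ are single, and $k\geq 3$.}
Let $d$ be the least number of edges in a path from the $y$-leg or the $z$-leg to a leg of a third color. We use a further induction on $d$. Say a shortest path starts at the $y$-leg, passes the adjacent vertex $u$, and leaves $u$ along the half-edge $e_2$. Let $e_1$ be the remaining half-edge at $u$. Since $y$ is not separating, $d\geq 3$.

Cut at $y$, and give the new legs on $e_1$ and $e_2$ the colors $y$ and $z$, respectively. The result $\Gamma'$ is connected and has $k+1$ legs, so it is negligible. Apply Lemma \ref{lm:join} with $r=2$. Joining $e_1$ to $e_2$ gives $J_1=\pm\Gamma$. Joining $e_1$ to the old $z$-leg gives a diagram $J_2$ with the same number of legs of each color as $\Gamma$. The $z$-leg of $J_2$ is the one on $e_2$, and the rest of our path connects it to a leg of a third color in $d-1$ edges. So $J_2$ is negligible, by Case 1 or by the induction on $d$. Hence $\Gamma$ is negligible.

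\textbf{Case 5: none of the above.}
No color is absent and $k\leq 2g-1$, so some color $y$ is single. If it is the only one, then all other colors have exactly two legs. Thus $k=2g-1$ and $\ell=1$, and Lemma \ref{lm:braid} applies.

Otherwise, as Case 4 is excluded, $g=k=2$ and both colors are single. By \eqref{eq:count}, $\ell\leq 2$. If $\ell=1$, then Lemma \ref{lm:braid} applies again. If $\ell=2$, cut at $y$ and place both new legs on $y$. By STU, $\Gamma$ is a difference of two one-loop diagrams, each with two $y$-legs and one other leg. Both lie in $R_m$ by Lemma \ref{lm:braid}.
\end{proof}

\begin{corollary}\label{cor:unknot}
For every marked genus $g$ handlebody-knot $T$, there is $f\in\HH$ with $T\sim_{2g}f\triv$.
\end{corollary}
\begin{proof}
After twisting along the cocores, the framings are even, and then $T\sim_1\triv$. Suppose $T\sim_m\triv$ with $m<2g$. By \ref{K:action} and Theorem \ref{teo:negligible}, $T\sim_{m+1}f\triv$ for some $f\in\KK$, so $f^{-1}T\sim_{m+1}\triv$. Replace $T$ with $f^{-1}T$ and repeat.
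\end{proof}

This has a consequence for classical knots.

\begin{corollary}
Every knot is $C_{2t+2}$-equivalent to a knot of tunnel number at most $t$.
\end{corollary}
\begin{proof}
Present the knot as the closure of the first strand of a tangle $T$ with $t+1$ strands, and apply Corollary \ref{cor:unknot}. The exterior of $f\triv$ is a handlebody, so its other $t$ strands form a tunnel system for the closure of its first strand.
\end{proof}

\section{An invariant of order \texorpdfstring{$2g$}{2g}}\label{sec:invariant}

We truncate a quantum invariant at a prime root of unity, a device familiar for $3$-manifolds; see Cochran-Melvin \cite{CocMel:00}. Set
\[
A:=e^{\pi i/10},\qquad \zeta:=A^4,\qquad h:=1-\zeta,\qquad \varphi:=A^2+A^{-2}=-\zeta^2-\zeta^{-2}.
\]
Then $\varphi$ is a unit of $\Z[\zeta]$, and $\Z[\zeta]/(h)=\Z/5$. Also $1+\varphi^2=|1-\zeta^2|^2$ is a unit times $h^2$.

We use the Kauffman bracket of trivalent graphs at $A$, with the conventions of \cite{MizMur:13}. An \emph{even labeling} $c$ of a trivalent spine $\Gamma$ assigns $0$ or $2$ to each edge, so that no vertex has exactly one half-edge labeled $2$. The loop and theta values are the units
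\[
\Delta_0=\theta(0,0,0)=1,\qquad \Delta_2=\theta(0,2,2)=\varphi,\qquad \theta(2,2,2)=-\varphi^{-1}.
\]
Write $\theta_c(u)$ for the theta value of the labels at a vertex $u$, and define
\[
Y(V):=\sum_{c}\frac{\prod_e\Delta_{c(e)}}{\prod_u\theta_c(u)}\,\bigl|\langle\Gamma,c\rangle\bigr|^2 .
\]
This is the even part of the Mizusawa-Murakami sum, and their proof shows that it depends only on $V$. Indeed, each term is an invariant of the labeled graph \cite{Yok:96}. Invariance under an IH-move holds with the four outer labels fixed, and if these are even, then so is the middle one.

\begin{lemma}\label{lm:divisible}
$Y$ takes values in $\Z[\zeta]$, and its alternating sum over $n$ crossings is divisible by $h^n$.
\end{lemma}
\begin{proof}
The Jones-Wenzl idempotent on two strands has coefficients $1$ and $\varphi^{-1}$, so all brackets lie in $\Z[\zeta]$. Changing a crossing that involves an edge labeled $0$ has no effect. A crossing of two edges labeled $2$ and the opposite crossing expand as
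\[
\sum_{j=0,2}\frac{\Delta_j}{\theta(2,2,j)}\,\lambda_j^{\pm1}\,I_j,\qquad \lambda_0=\zeta^2,\quad\lambda_2=-\zeta,
\]
where $I_j$ is the planar graph fusing the two edges into one labeled $j$. Both numbers $\lambda_j-\lambda_j^{-1}$ are divisible by $h$. So the alternating sum of $\langle\Gamma,c\rangle$ over $n$ crossings is divisible by $h^n$, and likewise for its complex conjugate. The Leibniz rule for finite differences gives the claim for their product.
\end{proof}

Let $V_j$ have as spine a trivalent tree with a loop at each of its $g$ ends. The loops lie in disjoint balls, $j$ of them are trefoils, and the others are unknotted. Thus $V_0$ is trivial.

\begin{lemma}\label{lm:values}
$Y(V_j)=2^j(1+\varphi^2)^g$.
\end{lemma}
\begin{proof}
The bracket vanishes unless every edge of the tree is labeled $0$. Hence $Y(V_j)=\prod_K(1+|\langle K,2\rangle|^2)$, where $K$ runs over the loops. For the unknot, $\langle K,2\rangle=\varphi$. For the trefoil, the expansion above gives $\lambda_0^3+\varphi\lambda_2^3=\zeta-\varphi\zeta^3$, whose squared modulus is $1+2\varphi^2$.
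\end{proof}

\subsection*{Proof of Theorems \ref{teo:unknotting} and \ref{teo:threshold}}
By Corollary \ref{cor:unknot}, the $C_{2g}$-move, and hence every $C_k$-move with $k\leq 2g$, is an unknotting operation. Together with \ref{K:fti}, this gives Theorem \ref{teo:threshold}\ref{itm:constant}.

By Lemma \ref{lm:divisible}, the reduction of $Y$ modulo $h^{2g}$ has order less than $2g$, so it is constant. It vanishes on $V_0$, so $Y(V)$ is divisible by $h^{2g}$ for every $V$. We may therefore define
\[
\tau(V):=\frac{Y(V)}{(1+\varphi^2)^g}\bmod h\ \in\ \Z/5 .
\]
By Lemma \ref{lm:divisible}, $\tau$ has order at most $2g$, and by Lemma \ref{lm:values}, $\tau(V_j)=2^j$. This proves Theorem \ref{teo:threshold}\ref{itm:exists}. Since $\tau(V_1)\neq\tau(V_0)$, \ref{K:fti} shows that $V_1$ cannot be made trivial by $C_k$-moves with $k>2g$.
\qed

\section{Hyperelliptic symmetry}\label{sec:cubic}

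In this section $g=2$. The construction is suggested by the theorem of Duzhin-Karev \cite{DuzKar:07} that finite type invariants detect the reversal of two-strand string links. Reversal is induced by the hyperelliptic involution, whose mapping class does not depend on a marking. Its failure to be a symmetry can therefore be measured on the handlebody-knot itself.

\subsection{A cubic form}
For a two-dimensional rational vector space $H$, let $L_k(H)$ be the degree $k$ part of the free Lie algebra on $H$. Let $D_k(H)$ be the kernel of the surjective bracket map $H\otimes L_k(H)\to L_{k+1}(H)$. The following count is well known from the theory of Milnor invariants; see Orr \cite{Orr:89}.

\begin{lemma}\label{lm:witt}
$D_2(H)=D_4(H)=D_6(H)=0$, and $D_8(H)\cong\mathrm{Sym}^3H\otimes(\det H)^{\otimes3}$.
\end{lemma}
\begin{proof}
By Witt's formula, $L_2,\dots,L_9$ have dimensions $1,2,3,6,9,18,30,56$. This gives the vanishing, and $\dim D_8=4$. In bidegree $(6,3)$, the bracket maps a space of dimension $7+3$ onto one of dimension $9$. So $D_8$ has the weight $(6,3)$, which determines it as a four-dimensional representation of $GL(H)$.
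\end{proof}

Let $\Sigma:=\partial E(V)$ and $H:=H_1(E(V);\Q)$. Let $\rho:\pp\to\gl$ be the map of complete rational Malcev Lie algebras induced by $\pi_1\Sigma\to\pi_1E(V)$. Since $H_2(E(V))=0$, Stallings' theorem \cite{Sta:65} shows that any two elements of $\gl$ lifting a basis of $H$ generate it freely. The kernel $\Lambda$ of $H_1(\Sigma;\Q)\to H$ is identified with $H^*$ by the intersection form. Put $K:=\ker\rho$.

The hyperelliptic involution, based at a fixed point, induces an involution $\iota$ of $\pp$ acting as $-1$ on $H_1(\Sigma;\Q)$.

\begin{lemma}\label{lm:cubic}
We have $\rho\iota(K)\subset\gamma_8\gl$. The map $-\frac12\rho\iota$ induces a linear map $\Lambda\to L_8(H)$, and the corresponding tensor $q(V)\in H\otimes L_8(H)$ lies in $D_8(H)$. It is an invariant of $V$.
\end{lemma}
\begin{proof}
Choose $x_1,x_2,y_1,y_2\in\pp$ lifting a symplectic basis, such that the elements $X_i:=\rho(x_i)$ lift a basis of $H$. Replacing each lift $u$ with $\frac12(u-\iota u)$, we may assume $\iota$ negates all four. Write $\rho(y_i)=s_i(X_1,X_2)$ with Lie series $s_i$. Then $K$ is the closed ideal generated by the two elements $k_i:=y_i-s_i(x_1,x_2)$. Their homology classes form the basis of $\Lambda$ dual to $X_1,X_2$, so $K/[\pp,K]=\Lambda$. If $s_i^{\mathrm{ev}}$ denotes the part of $s_i$ of even degree, then
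\begin{equation}\label{eq:even}
\rho\iota(k_i)=-s_i(X)-s_i(-X)=-2s_i^{\mathrm{ev}}(X).
\end{equation}

In $\pp$ there is a relation $[x_1,y_1]+[x_2,y_2]=\Phi(x,y)$, where all terms of $\Phi$ have degree at least $3$. Let $\sigma$ be the automorphism of $\gl$ negating $X_1,X_2$. Both $\rho$ and $\sigma\rho\iota$ send $x_i$ to $X_i$. They send $y_i$ to $s_i$ and $s_i-2s_i^{\mathrm{ev}}$, respectively. Suppose $k$ is the least degree in which some $s_i^{\mathrm{ev}}$ is non-zero. Apply both maps to the relation and subtract. The two values of $\Phi$ agree modulo $\gamma_{k+2}\gl$, so the degree $k$ parts satisfy
\[
[X_1,s_1^{(k)}]+[X_2,s_2^{(k)}]=0 .
\]
As $k$ is even, Lemma \ref{lm:witt} forces $k\geq 8$. By \eqref{eq:even}, $\rho\iota$ maps $K$ into $\gamma_8\gl$ and $[\pp,K]$ into $\gamma_9\gl$. The induced tensor is
\begin{equation}\label{eq:q}
q(V)=X_1\otimes s_1^{(8)}+X_2\otimes s_2^{(8)}\in D_8(H).
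\end{equation}

The hyperelliptic mapping class of a genus two surface is unique, so $\iota$ is determined up to an inner automorphism. Inner automorphisms act trivially on $\gamma_8\gl/\gamma_9\gl$. Hence $q(V)$ involves no choice.
\end{proof}

In particular, $q(V)=0$ if the hyperelliptic involution extends over $E(V)$. Fix once an isomorphism as in Lemma \ref{lm:witt}. A basis of $H_1(E(V);\Z)$ then turns $q(V)$ into a binary cubic form. A change of basis multiplies its discriminant by an even power of the determinant, which is $\pm1$. So the discriminant $\Disc(V)\in\Q$ is an invariant of $V$.

\subsection{Proof of Theorem \ref{teo:cubic}}
For a two-strand string link $T$ in a cylinder in $S^3$, let $V(T)$ be the union of a regular neighborhood of $T$ with the outside of the cylinder. Every genus two handlebody-knot has this form. Using zero framings, identify all the surfaces $\partial V(T)$ with one surface $\Sigma$. The logarithms $m_i,l_i$ of the meridians and longitudes generate $\pp$. We take
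\[
x_i:=\tfrac12(m_i-\iota m_i),\qquad y_i:=\tfrac12(l_i-\iota l_i).
\]
These are Lie series in $m_1,m_2,l_1,l_2$ that do not depend on $T$.

\textbf{Step 1: the order.}
The elements $Z_i:=\rho(m_i)$ generate $\gl$ freely. Milnor invariants of length $d+1$ are string link invariants of order at most $d$, by Bar-Natan \cite{Bar:95} and Lin \cite{Lin:97}, and orders add under products. So the degree $d$ coefficients of $\rho(l_i)$, as a series in $Z_1,Z_2$, have order at most $d$. The same then holds for $\rho(y_i)$ and for $X_i=Z_i+\cdots$.

For $d\geq2$ we have $d\leq 2(d-1)$. Inverting the series $X(Z)$ degree by degree, we see that the degree $d$ coefficients of $Z(X)$ have order at most $2(d-1)$. Substitute $Z(X)$ into $\rho(y_i)$. A term of degree $j\geq1$ contributes to $s_i^{(8)}$ coefficients of order at most $j+2(8-j)\leq 15$. The discriminant is quartic in these coefficients, so $T\mapsto\Disc(V(T))$ has order at most $60$. It is also a fixed rational polynomial in finitely many integral Milnor invariants. Hence $N\cdot\Disc$ is integer-valued for some integer $N>0$.

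Now take any diagram of a spine with $61$ chosen crossings. In its neighborhood, choose a spine with one vertex that passes these crossings in parallel strands. Removing a ball around the vertex gives a string link, in which each chosen crossing becomes a set of crossings, and these sets are disjoint. By telescoping, the alternating sum over $61$ disjoint sets of crossings is a sum of alternating sums over $61$ single crossings, so it vanishes. Thus $\Disc$ has order at most $60$ as an invariant of handlebody-knots.

\textbf{Step 2: unboundedness.}
Let $\mu=Z_1\otimes\mu_1+Z_2\otimes\mu_2$ be any integral element of $D_8(H)$. By the realization theorem of Habegger-Lin \cite{HabLin:98}, there is a string link $T$ with $\rho(l_i)\equiv\mu_i$ modulo $\gamma_9\gl$.

Let $K_0\subset\pp$ be the closed ideal generated by $l_1,l_2$. It is the kernel for the trivial string link, whose exterior is a handlebody. The hyperelliptic involution extends over that handlebody, so $\iota K_0=K_0$. Hence $y_i\in K_0$. As $y_i$ and $l_i$ have the same homology class, $y_i\equiv l_i$ modulo $[\pp,K_0]$.

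For our $T$, we have $\rho(K_0)\subset\gamma_8\gl$, and therefore $\rho(y_i)\equiv\mu_i$ modulo $\gamma_9\gl$. By \eqref{eq:q}, $q(V(T))=\pm\mu$, with a sign fixed by the orientation conventions. So $q$ takes every value in a full lattice of binary cubic forms, and $N\cdot\Disc$ is unbounded.
\qed

\end{document}
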